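\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\VV}{\mathbb V}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}\newcommand{\cS}{\mathcal S}
\newcommand{\mem}{\mathsf M}\newcommand{\mctx}{\Gamma_{\mathsf M}}
\newcommand{\id}{\mathrm{id}}\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\ext}{\mathsf{ext}}
\newcommand{\WP}{\mathsf{wp}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\ttt}{\kw{tt}}\newcommand{\fff}{\kw{ff}}
\newcommand{\cs}{\kw{case}}\newcommand{\ret}{\kw{ret}}\newcommand{\dv}{\kw{div}}
\newcommand{\Do}[1]{\kw{do}\;#1}
\newcommand{\Ite}[3]{\kw{if}\;#1\;\kw{then}\;#2\;\kw{else}\;#3}
\newcommand{\Loop}[2]{\kw{loop}\;#1\;\kw{do}\;#2}
\newcommand{\While}[2]{\kw{while}\;#1\;\kw{do}\;#2}
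\newcommand{\tr}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\gtr}[4]{\vdash_{#1}\tr{#2}{#3}{#4}}
\newcommand{\rl}[1]{\textup{\textsc{(#1)}}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\dtimes}{\mathbin{\dot\times}}
\newcommand{\then}{\triangleright}

\begin{document}
\title{Completeness for the Categorical Semantics of Graded Hoare Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Completeness for Graded Hoare Logic}
\institute{}
\maketitle

\begin{abstract}
Graded Hoare Logic (GHL), due to Gaboardi, Katsumata, Orchard and Sato,
annotates Hoare triples with elements of a preordered monoid. It is sound
for models built from graded Freyd categories over coherent fibrations,
but it is not complete for them, and it handles only loops whose count is
known statically. We determine exactly which graded triples these models
validate. We give a logic that is sound and complete for every choice of
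the parameters of GHL, in a language with while loops. Two further rules
give the logic of graded monad liftings, which is strictly stronger, and two
others give the logic of continuous models. These logics may convert a
program by $\beta\eta$-laws. When the assertion logic proves that each
boolean and each number equals exactly one literal, we also give a
compositional logic without conversion, complete for all models, whose
assertions carry budgets. In relational models the intermediate assertions
needed by such a logic can fail to exist.
\end{abstract}

\section{Introduction}

A graded program logic attaches to each Hoare triple a bound on the side
effects of the program, such as its running time~\cite{nielson}, its
probability of failure~\cite{ahl} or its loss of privacy~\cite{aprhl}.
Gaboardi, Katsumata, Orchard and Sato~\cite{ghl} brought these logics into
one framework, \emph{Graded Hoare Logic} (GHL). They interpret it in
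\emph{GHL structures}, where a graded Freyd category refines the ordinary
semantics of programs. Their main theorem is soundness: a derivation of
$\gtr m\psi P\phi$ yields a morphism of grade $m$, from $\psi$ to $\phi$,
that lies above the denotation of $P$. We call the judgment \emph{valid} in a
model when such a morphism exists.

That theorem leaves three matters open. It does not say which judgments are
valid. It omits while loops, which are deferred to future work. Finally, its
loop rule needs a constant iteration count, and a dependent rule is expected
there to call for a richer semantics. Kura et al.~\cite{kura} have since
developed such a semantics for a functional language with recursion, again
with a soundness theorem. To our knowledge, no completeness theorem for GHL
structures has been given.

In this work we strengthen soundness to an equivalence. Our main result,
Theorem~\ref{th:tree}, axiomatises the judgments about while programs that
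are valid in all GHL structures. It makes no assumption on the grades, the
assertion axioms or the specifications of effects. The models are those
of~\cite{ghl}, with each while loop interpreted by an arbitrary solution of
its unfolding equation. In particular, loops with data-dependent grades need
no new semantic structure.

\paragraph{Outline}
Section~\ref{sec:overview} shows by example what GHL misses. The
contributions follow in three sections:
\begin{itemize}
\item Section~\ref{sec:logics} defines a compositional \emph{budget logic}
  and a \emph{tree logic}, which reasons up to conversion of programs.
\item Section~\ref{sec:sound} proves both sound for all GHL structures.
\item Section~\ref{sec:complete} builds canonical models. The tree logic is
  always complete (Theorem~\ref{th:tree}). The budget logic is complete when
  the assertion logic decides booleans and numbers
  (Theorem~\ref{th:budget}). We show that this hypothesis cannot be dropped,
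  and that graded monad liftings validate strictly more judgments than
  general GHL structures.
\end{itemize}

\section{Overview of the Logics and their Canonical Models}
\label{sec:overview}

Take the grades $(\NN,\le,0,+)$ and a command $\kw{tick}$ of grade $1$. Let
\[
  Q \;=\; \Ite b{(\Do{\kw{tick}};\,b:=\fff)}{\kw{skip}}.
\]
However often $Q$ is repeated, it ticks at most once. The loop rule of GHL is
\[
  \frac{\gtr m{\psi_{k+1}}P{\psi_k}\quad(k<N)\qquad \psi_N\vdash e=N}
       {\gtr{m^N}{\psi_N}{\Loop eP}{\psi_0}}.
\]
From the precondition $\top$ the first iteration may tick, so soundness for
the cost model forces $m\ge1$. Thus GHL gives $\Loop NQ$ no grade below $N$.
For a variable $x$ it gives $\Loop xQ$ no grade at all.

The remedy is to let an assertion record the grade that is still available.
We write $\psi@m$ for ``$\psi$ holds and the budget $m$ remains''. The set
\[
  \Phi=\{(b=\ttt)@1,\ (b=\fff)@0\}
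\]
is an invariant of $Q$, and it gives both loops the grade $1$
(Example~\ref{ex:loop}).

This proof splits on the value of $b$, so it uses $b=\ttt\vee b=\fff$. That
formula can fail in a relational model, where it says that two runs agree on
$b$. Consider
\begin{equation}\label{eq:async}
\begin{aligned}
  P_1&=\Ite b{\Do{\kw{tick}}}{\kw{skip}},\\
  P_2&=\Ite b{\kw{skip}}{\Do{\kw{tick}}}.
\end{aligned}
\end{equation}
Any two runs of $P_1;P_2$ tick equally often, although two runs of $P_1$ need
not. A complete logic must therefore look across the semicolon. The tree
logic does so by translating a program into a tree of calls and case
distinctions, and converting that tree by the $\beta\eta$-laws for sums.

Both completeness proofs use a continuation monad, with predicates drawn
from sheaves on the syntax of the assertion logic. The answers are trees in
the first proof and sets of budgets in the second.

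Throughout, completeness refers to validity in \emph{all} models of the given
axioms and specifications. It does not refer to truth in one intended model,
which may satisfy more than its specifications say. Our logics use no semantic
oracle, but they are infinitary, as is the assertion logic of~\cite{ghl}.

\section{While Language and Two Graded Logics}
\label{sec:logics}

\subsection{Preliminaries}

We keep the parameters of GHL, which we list with the marker $\star$ as
in~\cite{ghl}.
\begin{itemize}
\item[$\star$] A many-sorted signature with sorts $\kw{bool}$ and $\kw{nat}$.
  We let $d$ range over these two sorts and write $|d|$ for the set of
  \emph{literals} of $d$, that is, $\{\ttt,\fff\}$ or the numerals.
\item[$\star$] An assertion logic over an extension of this signature. It has
  atomic propositions, equality, finite conjunctions, countable disjunctions
  and existential quantifiers, with the usual rules, including the
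  distributivity of $\wedge$ over $\bigvee$ and $\exists$. Its axioms form the
  \emph{theory}.
\item[$\star$] A preordered monoid $(M,\le,\varepsilon,\cdot)$ of grades.
\item[$\star$] A context $\mctx$ of program variables $\vec v$, and a set of
  \emph{primitives} $a$. Each is a command $c$, with empty result context
  $\Delta_c$, or a procedure $p$, with result context $\Delta_p=(r:s)$.
\item[$\star$] For each primitive $a$, a set of \emph{specifications}
  $(\theta,n,\rho)$. Here $\theta$ is a formula over $\mctx$, $n\in M$, and
  $\rho$ is a formula over $\Delta_a$, equal to $\top$ for commands. These
  sets repackage the functions $C_{\mathsf c}$ and $C_{\mathsf p}$
  of~\cite{ghl}.
\end{itemize}
Programs are the well-typed phrases of the grammar
\begin{align*}
  P ::={}& \kw{skip}\mid P;P\mid v:=e\mid \Do c\mid \Do{v\leftarrow p}\\
  \mid{}& \Ite ePP\mid \Loop eP\mid \While eP.
\end{align*}
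Deleting $\kw{while}$ gives the loop language of~\cite{ghl}. All our results
also hold for that language, by deleting the corresponding clauses below.

\begin{definition}
The theory is \emph{decided} if, for both sorts $d$, it proves
$\top\vdash\bigvee_{k\in|d|}x=k$ for a variable $x:d$, and $k=l\vdash\bot$
for distinct $k,l\in|d|$.
\end{definition}
These sequents hold in every model whose predicates are subsets of sets.

\subsection{The Budget Logic}

A \emph{clause} $\psi@m$ consists of a context $\Delta$ of \emph{ghost
variables}, a formula $\psi$ over $(\mctx,\Delta)$ and a grade $m$. A
\emph{budget assertion} is a set of clauses. The \emph{closure}
$\overline\Phi$ of a budget assertion $\Phi$ is its least superset satisfying
the following conditions.
\begin{description}
\item[\rl{Sub}] Let $\psi'@m'\in\overline\Phi$ and $m'\le m$. If
  $\psi\vdash\psi'[\tau]$ for a substitution $\tau$ of terms for the ghost
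  variables of $\psi'$, then $\psi@m\in\overline\Phi$.
\item[\rl{Split}] Let $e:d$ and $K\subseteq|d|$. If
  $\psi\vdash\bigvee_{k\in K}e=k$ and $(\psi\wedge e=k)@m\in\overline\Phi$ for
  all $k\in K$, then $\psi@m\in\overline\Phi$.
\end{description}
Substitution and conjunction act on budget assertions clause by clause. We put
$e?(\Phi_k)_{k\in|d|}=\bigcup_k(\Phi_k\wedge e=k)$, listing $\ttt$ first
when $e$ is boolean. For a family indexed by ordinals we put
$\Phi_{<\xi}=\bigcup_{\eta<\xi}\Phi_\eta$.

\begin{table}[t]
\small
\begin{gather*}
\frac{}{\tr\Phi{\kw{skip}}\Phi}\qquad
\frac{}{\tr{\Phi[e/v]}{v:=e}\Phi}\qquad
\frac{\tr\Phi{P}\Theta\quad\tr\Theta{Q}\Psi}{\tr\Phi{P;Q}\Psi}\\[1ex]
\frac{(\theta,n,\top)\text{ specifies }c\qquad\psi\vdash\theta}
     {\tr{\psi@n{\cdot}m}{\Do c}{\psi@m}}\\[1ex]
\frac{(\theta,n,\rho)\text{ specifies }p\qquad\psi\vdash\theta\qquad
      z\text{ a fresh ghost variable}}
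     {\tr{\psi@n{\cdot}m}{\Do{v\leftarrow p}}{(\psi[z/v]\wedge\rho[v/r])@m}}\\[1ex]
\frac{\tr{\Phi}{P}\Psi\quad\tr{\Phi'}{Q}\Psi}
     {\tr{e?(\Phi,\Phi')}{\Ite e{P}{Q}}\Psi}\qquad
\frac{\tr{\Phi_{k+1}}P{\Phi_k}\quad(k\in\NN)}
     {\tr{e?(\Phi_k)_k}{\Loop eP}{\Phi_0}}\\[1ex]
\frac{\tr{\Phi_\xi}P{e?(\Phi_{<\xi},\Psi)}\quad(\xi<\lambda)}
     {\tr{e?(\Phi_{<\lambda},\Psi)}{\While eP}\Psi}\ \rl{While}\qquad
\frac{\tr{\Phi_i}P\Psi\quad(\text{all }i)}{\tr{\bigcup_i\Phi_i}P\Psi}\ \rl{Union}\\[1ex]
\frac{\Phi'\subseteq\overline\Phi\qquad\tr\Phi P\Psi\qquad
      \Psi\subseteq\overline{\Psi'}}{\tr{\Phi'}P{\Psi'}}\ \rl{Cons}
\end{gather*}
\caption{Budget Logic Inference Rules}\label{tab:budget}
\end{table}

The rules are in Table~\ref{tab:budget}. The budget logic \emph{derives}
$\gtr m\psi P\phi$ if it derives $\tr{\psi@m}P{\phi@\varepsilon}$. There are
two optional extensions. The \emph{monadic} extension adds a closure condition.
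\begin{description}
\item[\rl{Join}] If $\psi\vdash\bigvee_j\exists\Delta_j.\beta_j$ and each
  $(\psi\wedge\beta_j)@m$, with the additional ghost variables $\Delta_j$,
  lies in $\overline\Phi$, then $\psi@m\in\overline\Phi$.
\end{description}
The \emph{inductive} extension adds the invariant rule of partial correctness:
\[
  \frac{\tr\Phi P{e?(\Phi,\Psi)}}{\tr{e?(\Phi,\Psi)}{\While eP}\Psi}\ \rl{Inv}.
\]

\begin{example}[Dependent Loops]\label{ex:loop}
Suppose that $\tr{\psi_{k+1}@m_k{\cdot}n}P{\psi_k@n}$ is derivable for all $k$
and $n$. The loop rule gives
\[
  \tr{(\psi_k\wedge e=k)@m_{k-1}\cdots m_0\mid k\in\NN}{\Loop eP}{\psi_0@\varepsilon},
\]
where the grade depends on the value of $e$. For $Q$ and $\Phi$ from
Section~\ref{sec:overview}, the conditional rule gives $\tr\Phi Q\Phi$, and
hence $\tr{x?(\Phi)_k}{\Loop xQ}\Phi$. In a decided theory, splitting on $x$
and $b$ then yields $\gtr1\top{\Loop xQ}\top$.
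\end{example}

\begin{example}[GHL]
If GHL derives $\gtr m\psi P\phi$, then the budget logic derives
$\tr{\psi@m{\cdot}n}P{\phi@n}$ for every $n$, by induction on the derivation.
For procedures, \rl{Sub} turns the ghost variable into an existential
quantifier. For conditionals, the side condition of GHL permits \rl{Split}.
For loops, take $\Phi_k=\{\psi_k@m^k{\cdot}n\}$ for $k\le N$ and
$\Phi_k=\emptyset$ otherwise.
\end{example}

\subsection{The Tree Logic}

We extend terms by $\cs(e;(t_k)_{k\in|d|})$, where $e:d$. We also regard each
while program $W$ as a symbol that can be called. Its result context
$\Delta_W$ is a copy $\vec z$ of $\mctx$, and it has no specifications.
\emph{Trees} in a context are generated inductively by
\[
  C ::= \ret(\vec t\,)\mid a(\vec t;\Delta_a.C)\mid\cs(e;(C_k)_{k\in|d|}),
\]
where $\vec t$ has the sorts of $\mctx$ and $a$ is a primitive or a while
program. The second form calls $a$ on the memory $\vec t$ and binds the result
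in $C$. If the context of $C$ contains $\mctx$, we define the tree $P\then C$,
read ``run $P$, then $C$'':
\begin{align*}
  \kw{skip}\then C&=C, & (P;Q)\then C&=P\then(Q\then C),\\
  (v:=e)\then C&=C[e/v], & (\Do c)\then C&=c(\vec v;C),\\
  (\Do{v\leftarrow p})\then C&=p(\vec v;r.C[r/v]), &
  W\then C&=W(\vec v;\vec z.C[\vec z/\vec v]),
\end{align*}
\vspace{-2em}
\begin{align*}
  (\Ite ePQ)\then C&=\cs(e;P\then C,Q\then C),\\
  (\Loop eP)\then C&=\cs(e;(P^k\then C)_k).
\end{align*}
Here $P^k$ is the sequence of $k$ copies of $P$. \emph{Conversion} $\approx$
is the least congruence on terms and trees in context that is stable under
substitution and satisfies
\begin{align*}
  \cs(l;(X_k)_k)&\approx X_l &&(\beta)\\
  X[e/x]&\approx\cs(e;(X[k/x])_k) &&(\eta)\\
  W\then C&\approx\cs(e;P\then(W\then C),C) &&\text{for }W=\While eP,
\end{align*}
where $X,X_k$ are terms or trees and $l$ is a literal. In the tree logic,
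formulas may contain case terms, and the theory gains the axioms
$\top\vdash t=t'$ for $t\approx t'$.

Fix a postcondition $\phi$. The judgments $\Gamma\mid\alpha\Vdash_mC$ are
generated by Table~\ref{tab:tree}, where unchanged contexts are omitted. The
tree logic \emph{derives} $\gtr m\psi P\phi$ if
$\mctx\mid\psi\Vdash_mP\then\ret(\vec v)$. The rule \rl{Collapse} accounts for
the fact that a fibration need not refute $\ttt=\fff$. It is redundant when the
theory proves $\ttt=\fff\vdash\bot$.

\begin{table}[t]
\small
\begin{gather*}
\frac{\alpha\vdash\phi[\vec t/\vec v]\qquad\varepsilon\le m}
     {\alpha\Vdash_m\ret(\vec t\,)}\ \rl{Ret}\qquad
\frac{\alpha\Vdash_mC\qquad C\approx C'}{\alpha\Vdash_mC'}\ \rl{Conv}\\[1ex]
\frac{(\theta,n,\rho)\text{ specifies }a\quad\alpha\vdash\theta[\vec t/\vec v]\quad
      \Gamma,\Delta_a\mid\alpha\wedge\rho\Vdash_{m'}C\quad n\cdot m'\le m}
     {\Gamma\mid\alpha\Vdash_ma(\vec t;\Delta_a.C)}\ \rl{Call}\\[1ex]
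\frac{\alpha\vdash\bigvee_{k\in K}e=k\qquad\alpha\wedge e=k\Vdash_mC_k\quad(k\in K)}
     {\alpha\Vdash_m\cs(e;(C_k)_{k\in|d|})}\ \rl{Case}\\[1ex]
\frac{\alpha\vdash\beta\vee(\ttt=\fff\wedge\bigvee_j\exists\Delta_j.\gamma_j)\quad
      \Gamma\mid\beta\Vdash_mC\quad\Delta_j\mid\gamma_j\Vdash_mC_j\ (\text{all }j)}
     {\Gamma\mid\alpha\Vdash_mC}\ \rl{Collapse}
\end{gather*}
\caption{Tree Logic Inference Rules}\label{tab:tree}
\end{table}

Again there are two optional extensions. The \emph{monadic} extension adds
the following rules, where $\sigma,\sigma'$ are substitutions:
\[
\frac{\alpha\vdash\bigvee_j\exists\Delta_j.\beta_j\quad
      \Gamma,\Delta_j\mid\alpha\wedge\beta_j\Vdash_mC\ (\text{all }j)}
     {\Gamma\mid\alpha\Vdash_mC}\qquad
\frac{\alpha\Vdash_mC[\sigma]\quad\alpha\vdash\sigma=\sigma'}
     {\alpha\Vdash_mC[\sigma']}.
\]
In the \emph{continuous} extension, trees are generated together with a
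preorder $\sqsubseteq$. There is a tree $\dv$, and a tree $\bigsqcup_iC_i$ for
each chain $C_0\sqsubseteq C_1\sqsubseteq\cdots$. The preorder is the least
substitution-stable precongruence that contains the conversion laws in both
directions, makes $\dv$ least and $\bigsqcup$ a least upper bound, makes calls
and $\cs$ preserve $\bigsqcup$, and identifies
\begin{equation}\label{eq:lfp}
  W\then C\ \text{ with }\ \textstyle\bigsqcup_iC_i,\qquad
  C_0=\dv,\quad C_{i+1}=\cs(e;P\then C_i,C).
\end{equation}
Conversion of trees now means $\sqsubseteq$ in both directions, and we add
\[
  \frac{}{\alpha\Vdash_m\dv}\qquad
  \frac{\alpha\Vdash_mC_i\quad(i\in\NN)}{\alpha\Vdash_m\bigsqcup_iC_i}.
\]

\begin{lemma}\label{lem:struct}
The following hold with or without either extension.
\begin{enumerate}
\item If $\alpha'\Vdash_{m'}C$, $\alpha\vdash\alpha'[\sigma]$ and $m'\le m$,
  then $\alpha\Vdash_mC[\sigma]$.
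\item If $\alpha\vdash\bot$, then $\alpha\Vdash_mC$ for all $m$ and $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is an induction on derivations. Every side condition survives
substitution, strengthening the precondition and raising the grade. For part 2,
apply \rl{Case} with $K=\emptyset$ to $\cs(\ttt;C,C)\approx C$. \qed
\end{proof}

\section{Models and Soundness}
\label{sec:sound}

\subsection{GHL Structures}

We recall the semantic data of~\cite[Sections 4 and 5]{ghl}.
\begin{itemize}
\item[$\star$] A Freyd category $I:\VV\to\CC$ with action $*$ and
  distributive countable coproducts. The signature is interpreted in $\VV$, with
  $\sem d=\coprod_{k\in|d|}1$ and the literals as injections. We put
  $\mem=\sem{\mctx}$.
\item[$\star$] A \emph{fibration for assertion logic} $\PP\to\VV$, with an
  interpretation of formulas that satisfies the theory. Its fibres are posets
  with finite meets distributing over countable joins, both stable under
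  reindexing. It has equality and existential quantifiers satisfying the
  Beck--Chevalley and Frobenius conditions.
\item[$\star$] A \emph{GHL structure}. This is an $M$-graded Freyd category
  $\dot I:\PP\to\EE$ with countable coproducts, whose cotuples are formed at each
  fixed grade, together with maps $q:\EE(\psi,\phi)(m)\to\CC(X,Y)$ for
  $\psi,\phi$ above $X,Y$. The maps $q$ preserve the structure, and are
  bijective when $\psi=\bot$.
\item[$\star$] Morphisms $\sem a\in\CC(\mem,\sem{\Delta_a})$ with
  $\sem a:\theta\lto_n\rho$ for each specification $(\theta,n,\rho)$ of $a$.
\end{itemize}
Here $f:\psi\lto_m\phi$ means that $f$ is in the image of $\EE(\psi,\phi)(m)$
under $q$, and we omit semantic brackets around formulas. The category $\PP$
has products $\psi\dtimes\phi=\pi_1^*\psi\wedge\pi_2^*\phi$, which distribute
over its countable coproducts $\coprod_i\psi_i=\bigvee_i(\iota_i)_*\psi_i$.
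Equality obeys the Leibniz law $g^*\psi\wedge\Eq(g,h)\le h^*\psi$
\cite{ghl,jacobs}.

Validity depends only on the relation $\lto$, which has a simple description.

\begin{lemma}\label{lem:thin}
Every GHL structure satisfies the following conditions. Conversely, every
relation that satisfies them arises from a GHL structure.
\begin{description}
\item[\rl{E1}] If $\psi\le g^*\phi$, then $Ig:\psi\lto_\varepsilon\phi$.
\item[\rl{E2}] If $f:\psi\lto_m\phi$, $g:\phi\lto_n\chi$ and $m\cdot n\le l$,
  then $g\circ f:\psi\lto_l\chi$.
\item[\rl{E3}] If $f:\psi\lto_m\phi$, then
  $\id*f:\zeta\dtimes\psi\lto_m\zeta\dtimes\phi$.
\item[\rl{E4}] If $f_i:\psi_i\lto_m\phi$ for countably many $i$, then
  $[f_i]_i:\coprod_i\psi_i\lto_m\phi$.
\item[\rl{E5}] $f:\bot\lto_m\phi$ for every $f$ of the right type.
\end{description}
\end{lemma}
\begin{proof}
For \rl{E1}--\rl{E4}, choose preimages, perform the operation in $\EE$ and
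apply $q$. Condition \rl{E5} is the surjectivity of $q$ at $\bot$.
Conversely, let $\EE(\psi,\phi)(m)=\{f\mid f:\psi\lto_m\phi\}$ and let $q$ be
the inclusion. All operations of $\CC$ restrict to these sets, since
$g*f=I(g\times\id)\circ(\id*f)$, and all equations are inherited. The
preservation requirements hold for the coproducts in \rl{E4}. Any other
coproduct is isomorphic to one of these at grade $\varepsilon$. \qed
\end{proof}

For $f\in\CC(X,Y)$ and $e\in\VV(X,\sem d)$, put
\[
  \ext f=(\id*f)\circ I\langle\id,\id\rangle,\qquad
  \cs(e;(f_k)_k)=[f_k]_k\circ I\langle\id,e\rangle,
\]
using $X\times\sem d\cong\coprod_kX$. Programs denote endomorphisms of $\mem$
as in~\cite{ghl}. Sequencing is composition, assignments are pure updates, and
conditionals and bounded loops use $\cs$. A primitive runs $\ext\sem a$ and then
stores or discards the result. A \emph{model} consists of the data above together
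with, for each $W=\While eP$, a fixed point $\sem W$ of
\[
  U_W(w)=\cs(\sem e;w\circ\sem P,\id).
\]
The judgment $\gtr m\psi P\phi$ is \emph{valid} in the model if
$\sem P:\psi\lto_m\phi$.

\begin{definition}
A model is:
\begin{itemize}
\item \emph{monadic} if $\CC$ is the Kleisli category of a strong monad $T$, and
  $f:\psi\lto_m\phi$ means $\psi\le f^*\dot T_m\phi$ for a strong graded lifting
  $\dot T$ of $T$;
\item \emph{continuous} if the hom-sets of $\CC$ are $\omega$-cpos with least
  element $\dv$; composition, action and cotupling are continuous;
  $k\circ\dv\circ Ig=\dv$ and $\id*\dv=\dv$; each $\sem W$ is the least fixed
  point; and each set $\{f\mid f:\psi\lto_m\phi\}$ contains $\dv$ and is closed
  under joins of $\omega$-chains;
\item \emph{inductive} if each $\sem W$ ends a transfinite sequence with
  $w_{\xi+1}=U_W(w_\xi)$ in which, for $\xi$ zero or a limit, $w_\xi$ has every
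  property of the form $k\circ w\circ Ig:\psi\lto_m\chi$ shared by all its
  predecessors.
\end{itemize}
\end{definition}
Monadic models are those produced by~\cite[Theorem 2]{ghl}. Continuous models
are inductive, by the usual chain of approximants. The subdistribution model
of the union bound logic in~\cite{ghl}, with least fixed points, has all three
properties.

\subsection{Soundness of the Two Logics}

\begin{lemma}\label{lem:case}
In every model:
\begin{enumerate}
\item If $f:\psi\lto_m\rho$, then $\ext f:\psi\lto_m\psi\dtimes\rho$.
\item If $\psi\le\bigvee_{k\in K}\Eq(e,k)$ and
  $f_k:\psi\wedge\Eq(e,k)\lto_m\phi$ for all $k\in K$, then
  $\cs(e;(f_k)_{k\in|d|}):\psi\lto_m\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from \rl{E1}--\rl{E3}. For part 2, let
$\psi_k=\psi\wedge\Eq(e,k)$ for $k\in K$ and $\psi_k=\bot$ otherwise, and let
$\chi=\coprod_k\psi_k$. By \rl{E5} and \rl{E4}, $[f_k]_k:\chi\lto_m\phi$. The
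Leibniz law gives
$\psi_k\le\langle\id,k\rangle^*\chi\wedge\Eq(e,k)\le\langle\id,e\rangle^*\chi$.
Since $\psi=\bigvee_k\psi_k$, we conclude by \rl{E1} and \rl{E2}. \qed
\end{proof}

A \emph{continuation} is a morphism $k\in\CC(\mem,Y)$ with a predicate $\chi$
above $Y$. It \emph{satisfies} a clause $\psi@m$ if $k\circ I\pi:\psi\lto_m\chi$,
where $\pi$ discards the ghost variables. We write $k\models\Phi$ if it
satisfies every clause of $\Phi$. The triple $\tr\Phi P\Psi$ \emph{holds} if
$k\models\Psi$ implies $k\circ\sem P\models\Phi$ for every continuation.

\begin{theorem}[Soundness]\label{th:sound}
Every judgment derived by the budget logic or the tree logic is valid in every
model. Each extension is sound for the models of the same name.
\end{theorem}
\begin{proof}
\emph{Budget logic.} We show that derivable triples hold. Validity follows by
taking $k=\id$ and $\chi=\phi$.

The clauses satisfied by $k$ are closed under \rl{Sub} by \rl{E1} and \rl{E2},
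and under \rl{Split} by Lemma~\ref{lem:case}(2) with equal branches. In a
monadic model they are closed under \rl{Join}, since satisfaction reads
$\psi\le\pi^*k^*\dot T_m\chi$. This justifies \rl{Cons}. The rules for
$\kw{skip}$, sequencing and unions are immediate, and assignment follows from
\rl{E1} and \rl{E2}.

For a procedure, let $g$ exchange the value of $v$ with the result. Then
\[
  k\circ\sem{\Do{v\leftarrow p}}\circ I\pi
  =(k\circ I\pi)\circ Ig\circ\ext(\sem p\circ I\pi).
\]
The factor $\ext(\sem p\circ I\pi)$ takes $\psi$ to $\psi\dtimes\rho$ at grade
$n$, and $g$ takes $\psi\dtimes\rho$ to $\psi[z/v]\wedge\rho[v/r]$. Now apply
\rl{E2}. Commands are the same, with $g$ a projection.

Lemma~\ref{lem:case}(2), with $K$ a singleton, shows that
\begin{equation}\label{eq:casesat}
  k_i\models\Phi_i\text{ for all }i\in|d|\quad\text{implies}\quad
  \cs(\sem e;(k_i)_i)\models e?(\Phi_i)_i.
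\end{equation}
This proves the rules for conditionals and bounded loops. For \rl{While}, let
$k\models\Psi$ and $k'=k\circ\sem W$, so that $k'=\cs(\sem e;k'\circ\sem P,k)$.
We prove $k'\models e?(\Phi_{<\xi},\Psi)$ by induction on $\xi\le\lambda$.
The induction hypothesis and the premises give $k'\circ\sem P\models\Phi_\eta$ for
all $\eta<\xi$, and \eqref{eq:casesat} applies. For \rl{Inv}, we prove
$k\circ w_\xi\models e?(\Phi,\Psi)$ by induction on $\xi$, using
\eqref{eq:casesat} at successors and inductivity elsewhere.

\emph{Tree logic.} Interpret case terms by cotupling, and a tree over $\Gamma$
in $\CC(\sem\Gamma,\mem)$ by
\begin{gather*}
  \sem{\ret(\vec t\,)}=I\sem{\vec t\,},\qquad
  \sem{a(\vec t;\Delta_a.C)}=\sem C\circ\ext(\sem a\circ I\sem{\vec t\,}),\\
  \sem{\cs(e;(C_k)_k)}=\cs(\sem e;(\sem{C_k})_k).
\end{gather*}
In a continuous model, $\dv$ and $\bigsqcup$ denote least elements and joins.
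The Freyd category laws give $\sem{C[\sigma]}=\sem C\circ I\sem\sigma$ by
induction on $C$, and then $\sem{P\then C}=\sem C\circ(\id*\sem P)$ by
induction on $P$. Hence conversion preserves denotations: $(\beta)$ and $(\eta)$
are the coproduct laws, and the third law is $\sem W=U_W(\sem W)$. In a
continuous model the laws of $\sqsubseteq$ hold as well, since the tree $C_i$ of
\eqref{eq:lfp} denotes $\sem C\circ(\id*U_W^i(\dv))$.

We show that $\alpha\Vdash_mC$ implies $\sem C:\alpha\lto_m\phi$. The rules
\rl{Ret}, \rl{Call} and \rl{Case} follow from \rl{E1}, \rl{E2} and
Lemma~\ref{lem:case}. For \rl{Collapse}, let $\chi$ be the coproduct of $\beta$
and the $\gamma_j$, with injections $\iota$ and $\iota_j$. The cotuple $f$ of
$\sem C$ and the $\sem{C_j}$ satisfies $f:\chi\lto_m\phi$. For any parallel
$g,h$ in $\VV$, the Leibniz law applied to their cotuple gives
$\Eq(\ttt,\fff)\le\Eq(g,h)$. Therefore, above $\sem\Gamma\times\sem{\Delta_j}$,
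\[
  \Eq(\ttt,\fff)\wedge\pi_2^*\gamma_j
  \le\Eq(\iota_j\pi_2,\iota\pi_1)\wedge(\iota_j\pi_2)^*\chi
  \le\pi_1^*\iota^*\chi.
\]
So $\alpha\le\iota^*\chi$, and $\sem C=f\circ I\iota$ is as required. In a
monadic model the claim reads $\alpha\le\sem C^*\dot T_m\phi$, so the monadic
rules are the eliminations of $\bigvee$, $\exists$ and equality. The continuous
rules hold by definition. \qed
\end{proof}

\section{Canonical Models and Completeness}
\label{sec:complete}

Sections~\ref{sec:sheaves} and~\ref{sec:cont} supply the fibration and the
graded category used in both completeness proofs.

\subsection{Interpretation of the Assertion Logic using Sheaves}
\label{sec:sheaves}

Fix an assertion logic, with or without case terms. Let $\cA$ be the small
category of formulas in context $(\Gamma\mid\alpha)$. A morphism
$(\Delta\mid\beta)\to(\Gamma\mid\alpha)$ is a substitution $\sigma$ with
$\beta\vdash\alpha[\sigma]$, where $\sigma$ and $\sigma'$ are identified if
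$\beta\vdash\sigma=\sigma'$. We write $\Gamma$ for $(\Gamma\mid\top)$. Finite
limits are formed by concatenating contexts and conjoining formulas and
equations. Consider two kinds of covers of $(\Gamma\mid\alpha)$ by projections:
\begin{align*}
  J&:\ \{(\Gamma\mid\alpha\wedge e=k)\}_{k\in K}
     &&\text{where }\alpha\vdash\textstyle\bigvee_{k\in K}e=k,\\
  J^+&:\ \{(\Gamma,\Delta_j\mid\alpha\wedge\beta_j)\}_j
     &&\text{where }\alpha\vdash\textstyle\bigvee_j\exists\Delta_j.\beta_j.
\end{align*}
Both kinds are stable under pullback, and $J\subseteq J^+$. So the topos
$\cS^+$ of $J^+$-sheaves is a subtopos of the topos $\cS$ of $J$-sheaves.

We use the following standard facts~\cite[Chapters III and V]{mm}. In either
topos, the sheafified Yoneda embedding preserves finite limits and sends covers
to jointly epic families. Subobjects of the image of an object of $\cA$
correspond naturally to closed sieves on that object. Sheafification
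$\cS\to\cS^+$ preserves finite limits. Subobjects of the sheafification of
$X\in\cS$ correspond to those subobjects of $X$ that are closed for a
pullback-stable closure operator.

Let $F:\cA\to\cS^+$ be the sheafified Yoneda embedding. For a formula $\alpha$
over $\Gamma$, the subobject $F(\Gamma\mid\alpha)$ of $F\Gamma$ is the
$J^+$-closed sieve
\[
  \hat\alpha=\{\sigma:(\Delta\mid\beta)\to\Gamma\ \mid\ \beta\vdash\alpha[\sigma]\}.
\]
The \emph{generic interpretation} sends sorts and terms to their images under
$F$, and an atomic proposition $\alpha$ to $\hat\alpha$.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item Every formula $\alpha$ denotes $\hat\alpha$, and $\hat\alpha\le\hat\beta$
  if and only if $\alpha\vdash\beta$.
\item Every subobject of $F\Gamma$ is a join of subobjects $\hat\beta$. If
  $\hat\alpha\le\bigvee_j\hat\beta_j$, then $\alpha$ entails the disjunction of
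  countably many $\beta_j$.
\item Let $\VV$ have distributive countable coproducts, and let $G:\VV\to\cS^+$
  preserve finite products and carry the interpretation of the signature to the
  generic one. Then $\PP_X=\mathrm{Sub}(GX)$ is a fibration for assertion logic
  that satisfies the theory, with $\sem\alpha=\hat\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use induction on $\alpha$. Equalities and conjunctions are finite limits.
Disjunctions and existential quantifiers are the required joins and images by
the covers in $J^+$. For the second claim, test the inclusion of sieves on
$(\Gamma\mid\alpha)\to\Gamma$.

(2) A closed sieve is the join of the images of its members. By (1), the image of
$\sigma:(\Delta\mid\gamma)\to\Gamma$ is given by
$\exists\Delta.\,\gamma\wedge\vec x=\sigma$, where $\vec x$ lists $\Gamma$.
Those $\sigma$ for which $\gamma$ entails a countable disjunction of formulas
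$\beta_j[\sigma]$ form a closed sieve, because covers are countable. This sieve
contains every $\hat\beta_j$, and hence $\hat\alpha$.

(3) The required structure and its laws mention only finite products in the
base, so they are inherited from the topos along $G$. \qed
\end{proof}

\subsection{GHL Structures from Continuations}
\label{sec:cont}

Let $\VV$, $G$ and $\PP$ be as in Lemma~\ref{lem:generic}(3), with $\VV$
cartesian closed. Fix $R\in\VV$, and let $\CC$ be the Kleisli category of a strong
submonad $T$ of $Y\mapsto R^{R^Y}$. For $f\in\CC(X,Y)$ and $h:Z\times Y\to R$,
define
\[
  h\bullet f:Z\times X\to R,\qquad (h\bullet f)(z,x)=f(x)(h(z,-)).
\]
Suppose we are told which maps $X\to R$ are \emph{$m$-safe on} a predicate
$\psi\in\PP_X$, subject to three conditions.
\begin{description}
\item[\rl{S1}] If $h$ is $m$-safe on $\chi$, $\psi\le g^*\chi$ and $m\le n$, then
  $hg$ is $n$-safe on $\psi$.
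\item[\rl{S2}] If each $h\iota_i$ is $m$-safe on $\psi_i$, then $h$ is $m$-safe on
  $\coprod_i\psi_i$.
\item[\rl{S3}] Every map is $m$-safe on $\bot$.
\end{description}
Define $f:\psi\lto_m\chi$ to mean that, for all $Z$, $\zeta\in\PP_Z$, $n$ and $h$,
\begin{equation}\label{eq:toptop}
  h\text{ is $n$-safe on }\zeta\dtimes\chi\quad\Longrightarrow\quad
  h\bullet f\text{ is $(m\cdot n)$-safe on }\zeta\dtimes\psi.
\end{equation}
This adapts Katsumata's graded $\top\top$-lifting~\cite{katsumata} to a notion
of safety that need not be a predicate on $R$.

\begin{lemma}\label{lem:cont}
This relation arises from a GHL structure. The structure is monadic if there are
$O_m\in\PP_R$ such that $h$ is $m$-safe on $\psi$ exactly when $\psi\le h^*O_m$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:thin}. Conditions \rl{E1} and \rl{E2} follow from \rl{S1},
$h\bullet Ig=h(\id\times g)$ and $h\bullet(g\circ f)=(h\bullet g)\bullet f$.
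For \rl{E3}, absorb the additional factor into $Z$. Conditions \rl{E4} and
\rl{E5} follow from \rl{S2} and \rl{S3}, since $\zeta\dtimes-$ preserves
coproducts and $\bot$.

Given the $O_m$, use the internal logic of $\cS^+$ to put
\[
  (\chi\Rightarrow O)=\{u\in G(R^Y)\mid\forall y\in\chi.\ G(\ev)(u,y)\in O\}.
\]
Let $\dot T_m\chi$ be the restriction to $TY$ of
$\bigwedge_n((\chi\Rightarrow O_n)\Rightarrow O_{m\cdot n})$. A map is
$n$-safe on $\zeta\dtimes\chi$ exactly when its transpose takes $\zeta$ into
$\chi\Rightarrow O_n$. So it suffices to test \eqref{eq:toptop} on $h=\ev$ and
$\zeta=(\chi\Rightarrow O_n)$, where it says $\psi\le f^*\dot T_m\chi$.

In particular, the Kleisli morphism $j_Y\in\CC(TY,Y)$ given by $\id_{TY}$
satisfies $j_Y:\dot T_m\chi\lto_m\chi$. The maps $Tg$, the unit, the
multiplication and the strength are the Kleisli morphisms $Ig\circ j_Y$,
$I\id$, $j_Y\circ j_{TY}$ and $\id*j_Y$. They lift by \rl{E1}--\rl{E3}, and
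$\dot T_m$ increases with $m$ by \rl{E2}. Hence $\dot T$ is a strong graded
lifting. \qed
\end{proof}

\subsection{Completeness of the Tree Logic}

Fix a postcondition $\phi$, and build $\cA$ from the assertion logic with case
terms.

\paragraph{Values and predicates}
Let $\LL$ be the category of contexts and substitutions modulo $\approx$. Let
$\VV$ be the category of those presheaves $X$ on $\LL$ for which substitution of
literals gives bijections
\begin{equation}\label{eq:glue}
  X(\Gamma,x:d)\longrightarrow\textstyle\prod_{k\in|d|}X(\Gamma).
\end{equation}
This is a small orthogonality class in a presheaf category, so it is reflective,
complete and cocomplete~\cite[Section 1.C]{ar}. If $X\in\VV$, then every
exponential $X^Y$ is in $\VV$, being a limit of presheaves $X(-,\Delta)$. Thus
$\VV$ is cartesian closed, and its coproducts are distributive.

By $(\beta)$ and $(\eta)$, the representables lie in $\VV$, and so does the
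presheaf $R$ of trees modulo $\approx$. We interpret contexts and terms by the
Yoneda embedding. Then \eqref{eq:glue} makes $\sem d$ the required coproduct. We
shall use the following consequence of the universal property of coproducts.
\begin{quote}
$(\dagger)$ A subpresheaf of $\coprod_iX_i$ that lies in $\VV$ and contains the
images of the injections is all of $\coprod_iX_i$.
\end{quote}

Let $G:\VV\to\cS^+$ be given by left Kan extension, so that
$GX=\mathrm{colim}_{x\in X(\Gamma)}F\Gamma$. The extension preserves finite
products of representables. Products preserve colimits in each variable, both of
presheaves and in $\cS^+$, so it preserves all finite products.
Lemma~\ref{lem:generic}(3) now supplies $\PP$.

\paragraph{Safety}
Call $h:X\to R$ \emph{$m$-safe on} $\psi$ if
\[
  \hat\alpha\le x^*\psi\quad\text{implies}\quad\Gamma\mid\alpha\Vdash_mh(x)
  \qquad\text{for all }\Gamma,\ \alpha\text{ and }x\in X(\Gamma).
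\]
Conditions \rl{S1} and \rl{S3} follow from Lemma~\ref{lem:struct}. Condition
\rl{S2} is the main step, because $G$ need not preserve coproducts.

\begin{lemma}\label{lem:glue}
This notion of safety satisfies \rl{S2}.
\end{lemma}
\begin{proof}
Let $X=\coprod_{i\in N}X_i$ with $N\subseteq\NN$, and let each $h\iota_i$ be
$m$-safe on $\psi_i$. Let $x\in X(\Gamma)$ and $\hat\alpha\le x^*\coprod_i\psi_i$.
Let $s:X\to\sem{\kw{nat}}$ be constantly $i$ on $X_i$. Then $e=s(x)$ is a term,
and $\alpha\vdash\bigvee_{i\in N}e=i$. Write $\delta$ for $\ttt=\fff$, and
$\kw{is}_i(t)$ for the case term that tests whether $t$ is $i$. Applying
$\kw{is}_i$ shows that $i=j\vdash\delta$ for $j\ne i$.

We first find, for each $i\in N$, a tree $C_i$ and a formula $\beta_i$ with
\begin{equation}\label{eq:step}
  \beta_i\Vdash_mC_i\qquad\text{and}\qquad\alpha\wedge e=i\vdash\beta_i\vee\delta.
\end{equation}

Suppose that $X_i(\Gamma)$ has an element $b_i$. Let
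$r_i:\sem\Gamma\times X\to X_i$ be $\pi_2$ on the $i$th summand and $b_i\pi_1$ on
the others. Put $x_i=r_i(\id,x)$ and $C_i=h\iota_i(x_i)$. We argue in the internal
logic of $\cS^+$. If $u\in F\Gamma$ satisfies $\alpha\wedge e=i$, then
$Gx(u)=G\iota_j(y)$ for some $j$ and some $y\in\psi_j$. For $j=i$ we get
$Gx_i(u)=y\in\psi_i$. For $j\ne i$ we get $i=e=j$, and hence $\delta$. So
$\alpha\wedge e=i$ denotes a subobject of $x_i^*\psi_i\vee\hat\delta$. By
Lemma~\ref{lem:generic}(2), it entails $\beta_i\vee\delta$ for a formula with
$\hat\beta_i\le x_i^*\psi_i$. Safety of $h\iota_i$ gives $\beta_i\Vdash_mC_i$.

Suppose instead that $X_i(\Gamma)=\emptyset$. Consider the subpresheaf
\[
  X'(\Delta)=\{x'\in X(\Delta)\mid X_i(\Delta)\ne\emptyset
  \text{ or }\kw{is}_i(s(x'))\approx\fff\}.
\]
It contains the images of all injections. It also satisfies \eqref{eq:glue}:
$X_i(\Delta)$ and $X_i(\Delta,z:d)$ are empty together, and a term converts to
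$\fff$ if all its instances at literals do. By $(\dagger)$, $x\in X'(\Gamma)$.
Thus $e=i\vdash\delta$, and \eqref{eq:step} holds with $\beta_i=\bot$ and
$C_i=h(x)$.

Next we remove $\delta$. The maps $Gy$, for $y\in X_i(\Delta)$, are jointly epic.
By Lemma~\ref{lem:generic}(2), the image of $\psi_i$ in $1$ is therefore the join
of the sentences $\exists\Delta.\gamma$ with $\hat\gamma\le y^*\psi_i$ for some
such $y$. For these, safety gives $\Delta\mid\gamma\Vdash_mh\iota_i(y)$.
Internally, $\alpha$ implies that some $\psi_i$ is inhabited. So $\alpha$ entails a
countable disjunction of such sentences, again by Lemma~\ref{lem:generic}(2). Now
\rl{Collapse} and \eqref{eq:step} give $\alpha\wedge e=i\Vdash_mC_i$ for every
$i\in N$.

Put $C_i=h(x)$ for $i\notin N$. Then $\alpha\Vdash_m\cs(e;(C_i)_i)$ by \rl{Case}.
With the $b_i$ fixed, this tree and $h(x)$ are the values at $(\id,x)$ of two
morphisms $\sem\Gamma\times X\to R$. Both restrict to $h\iota_i\pi_2$ on the $i$th
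summand, so they are equal. Hence $\alpha\Vdash_mh(x)$ by \rl{Conv}. \qed
\end{proof}

\begin{theorem}[Completeness]\label{th:tree}
For every choice of parameters, $\gtr m\psi P\phi$ is valid in all models if and
only if the tree logic derives it. The same holds for monadic models, for
continuous models, and for models that are both, with the corresponding
extensions of the logic.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{th:sound}. For the other, apply
Lemma~\ref{lem:cont} with the full continuation monad. Interpret each primitive or
while program $a$ by the natural transformation
\[
  R^{\sem{\Delta_a}}\times\mem\to R,\qquad (C,\vec t\,)\mapsto a(\vec t;\Delta_a.C),
\]
using $R^{\sem{\Delta_a}}(\Gamma)=R(\Gamma,\Delta_a)$. A tree $C$ over
$(\Gamma,\mctx)$ is a map $\sem\Gamma\times\mem\to R$, and induction on $P$ gives
$C\bullet\sem P=P\then C$. These values determine a morphism of $\CC(\mem,\mem)$.
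The third conversion law therefore says that $\sem W=U_W(\sem W)$.

Let $(\theta,n,\rho)$ specify $a$, and let $h$ be $n'$-safe on
$\zeta\dtimes\rho$. Suppose that $\hat\alpha\le(z,\vec t\,)^*(\zeta\dtimes\theta)$,
where $(z,\vec t\,)\in(Z\times\mem)(\Gamma)$. Let $C\in R(\Gamma,\Delta_a)$ be the
value of $h$ at $z$ and the variables $\Delta_a$. Then
$\alpha\vdash\theta[\vec t/\vec v]$, and $\alpha\wedge\rho\Vdash_{n'}C$ by safety.
By \rl{Call}, $\alpha\Vdash_{n\cdot n'}a(\vec t;\Delta_a.C)$, and this tree is
$(h\bullet\sem a)(z,\vec t\,)$. So $\sem a:\theta\lto_n\rho$, and we have a model.

Suppose that $\sem P:\psi\lto_m\phi$ in this model. The map
$\ret(\vec v):\mem\to R$ is $\varepsilon$-safe on $\phi$ by \rl{Ret}. By
\eqref{eq:toptop} with $Z=1$, the map $P\then\ret(\vec v)$ is $m$-safe on $\psi$.
Taking $x=\id$ gives $\psi\Vdash_mP\then\ret(\vec v)$, as required.

It remains to make this model monadic or continuous when the logic is extended.

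\emph{Monadic extension.} For $C\in R(\Gamma)$ let
\[
  O_m(C)=\{\sigma:(\Delta\mid\alpha)\to\Gamma\ \mid\ \alpha\Vdash_mC[\sigma]\}.
\]
By the second monadic rule, this is independent of the representative of
$\sigma$. It is a sieve by Lemma~\ref{lem:struct}, and it is $J^+$-closed by the
first monadic rule. Moreover $O_m(C[\tau])=\tau^*O_m(C)$. The classifying maps
$F\Gamma\to\Omega$ thus form a cocone, which defines $O_m\in\mathrm{Sub}(GR)$ with
$C^*O_m=O_m(C)$. Now $\psi\le h^*O_m$ holds exactly when $x^*\psi\le O_m(h(x))$
for all elements $x$. By Lemma~\ref{lem:generic}(2), this is $m$-safety. So the
model is monadic by Lemma~\ref{lem:cont}.

\emph{Continuous extension.} Each $R(\Gamma)$ is now a pointed $\omega$-cpo,
substitution is strict and continuous, and \eqref{eq:glue} is an order isomorphism
for $R$. Order maps into $R$ pointwise. Cotupling of such maps is an order
isomorphism, by $(\dagger)$ applied to $\{x\mid h(x)\sqsubseteq h'(x)\}$. Order
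Kleisli morphisms as maps $R^Y\times X\to R$. Then $h\bullet f$ is strict and
continuous in $f$.

Let $\CC'$ consist of those $f$ for which $h\bullet f$ is also continuous in $h$,
for every $Z$. It contains $\dv$, the pure morphisms and all $\sem a$. It is closed
under composition, action, cotupling and joins of $\omega$-chains. The identities
$f=\ev\bullet f$ and $h\bullet(g\circ f)=(h\bullet g)\bullet f$ give the continuity
and strictness required of composition. Those of the action follow by absorbing
the extra factor into $Z$. Membership of $f$ in $\CC'$ can be tested on all
$f\circ Ix$ with $x\in X(\Gamma)$. So $\CC'$ is the Kleisli category of the strong
submonad $T'Y(\Gamma)=\CC'(\sem\Gamma,Y)$, and we run the argument above with $T'$.

By \eqref{eq:lfp}, $\sem W$ is the least fixed point. By the two continuous rules,
safe maps include $\dv$ and are closed under joins of $\omega$-chains. The same
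then holds for $\lto$, so the model is continuous. \qed
\end{proof}

\subsection{Completeness of the Budget Logic}

Here we use the original assertion logic, without case terms.

\begin{theorem}[Compositional Completeness]\label{th:budget}
Let the theory be decided. Then $\gtr m\psi P\phi$ is valid in all models if and
only if the budget logic derives it. The same holds for monadic models, for
inductive models, and for models that are both, with the corresponding extensions
of the logic.
\end{theorem}
\begin{proof}
\emph{The model.} Let $\VV=\cS$ and let $G$ be sheafification. For the monadic
extension, let $\VV=\cS^+$ and $G=\id$. Interpret the signature by the sheafified
Yoneda embedding. Since the theory is decided, the literals $1\to\sem d$ are
jointly epic and pairwise disjoint. They therefore form a coproduct. We regard
the predicates of Lemma~\ref{lem:generic}(3) as closed subobjects in $\VV$.

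Let $R\subseteq\prod_{m\in M}\Omega$ be the object of upward closed subsets of
$M$. A map $h:X\to R$ is an increasing family of subobjects $h_m$ of $X$, which
need not be closed. Call $h$ \emph{$m$-safe on} $\psi$ if $\psi\subseteq h_m$.
Condition \rl{S1} is clear. For \rl{S2}, the disjoint union of closed subobjects
$\psi_i\subseteq X_i$ is already closed, since closure commutes with pullback along
the injections. For \rl{S3}, the least $J$-closed sieve on the terminal object is
$\hat\bot$, which is $J^+$-closed. So the initial subobject of every object is
closed. When $\VV=\cS^+$, safety is represented by $O_m=\{u\mid m\in u\}$.

Apply Lemma~\ref{lem:cont} to the submonad of monotone maps $R^Y\to R$. Interpret
primitives, in the internal logic of $\VV$, by
\begin{equation}\label{eq:prim}
  m\in\sem a(x)(u)\iff
  \bigvee\big(x\in\hat\theta\ \wedge\ \forall r\in\hat\rho.\ m'\in u(r)\big).
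\end{equation}
The join ranges over specifications $(\theta,n,\rho)$ of $a$ and grades $m'$ with
$n\cdot m'\le m$. Each specification then holds by \eqref{eq:toptop}. The set
$\CC(\mem,\mem)$ is a complete lattice on which $U_W$ is monotone. Let $\sem W$ be
its least fixed point, or its greatest for the inductive extension. In the latter
case the model is inductive. Indeed, the greatest fixed point is reached from the
top element by iteration and meets, and by \eqref{eq:toptop} every property
$k\circ w\circ Ig:\psi\lto_m\chi$ is preserved by arbitrary meets in $w$.

\emph{Maps $\mem\to R$ are closed budget assertions.} A morphism
$\sigma:(\Delta\mid\alpha)\to\mctx$ of $\cA$ is isomorphic over $\mctx$ to the
projection from $(\mctx,\Delta\mid\alpha\wedge\vec v=\sigma)$. Morphisms between
such projections are exactly the substitutions in \rl{Sub}. So sets of clauses
closed under \rl{Sub} correspond to increasing families of sieves on $\mctx$.
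Closure under \rl{Split} says that these sieves are $J$-closed, and closure under
\rl{Join} that they are $J^+$-closed. This proves the claim. Under this
correspondence, joins are closures of unions, and the map defined by cases on $e$
from maps $\Phi_k$ is $\overline{e?(\Phi_k)_k}$.

\emph{Weakest preconditions are derivable.} For closed $\Psi$, put
$\WP(P,\Psi)=\Psi\bullet\sem P$. We derive $\tr{\WP(P,\Psi)}P\Psi$ by induction on
$P$, using \rl{Cons} freely. The cases of $\kw{skip}$, sequencing and conditionals
follow directly from their rules. For bounded loops take $\Phi_k=\WP(P^k,\Psi)$.

A clause $\psi@m$ lies in $\WP(v:=e,\Psi)$ exactly when
$(\psi[z/v]\wedge v=e[z/v])@m\in\Psi$, with $z$ a fresh ghost variable. Substitute
$e$ for $v$ in this clause, and apply \rl{Sub} with $v$ for $z$. This gives
$\psi@m\in\overline{\Psi[e/v]}$, so the assignment rule applies.

By \eqref{eq:prim}, $\WP(\Do{v\leftarrow p},\Psi)$ is the closure of the clauses
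$\psi@m$ that lie in one of the disjuncts. For such a clause, $\psi\vdash\theta$,
and the morphism $(\mctx,\Delta,r\mid\psi\wedge\rho)\to\mctx$ that replaces $v$ by
$r$ lies in the sieve $\Psi_{m'}$. After renaming, the latter says that
$(\psi[z/v]\wedge\rho[v/r])@m'\in\Psi$. As $n\cdot m'\le m$, the procedure rule
handles this clause, and \rl{Union} collects all of them. Commands are the same,
with $\psi@m'\in\Psi$.

For $W=\While eP$, let $H(\Theta)=\overline{e?(\WP(P,\Theta),\Psi)}$. The map
$w\mapsto\Psi\bullet w$ preserves all joins and meets, and
$\Psi\bullet U_W(w)=H(\Psi\bullet w)$. By transfinite iteration, $\WP(W,\Psi)$ is
therefore the least, respectively greatest, fixed point of $H$. In the second case
apply \rl{Inv} with $\Phi=\WP(P,\WP(W,\Psi))$. In the first case define
\[
  \Phi_\xi=\WP\big(P,\overline{e?(\Phi_{<\xi},\Psi)}\big).
\]
The induction hypothesis gives the premises of \rl{While}. Since clauses form a
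set, $\Phi_\lambda\subseteq\Phi_{<\lambda}$ for some $\lambda$. Then
$\Theta=\overline{e?(\Phi_{<\lambda},\Psi)}$ satisfies $H(\Theta)\subseteq\Theta$.
So $\WP(W,\Psi)\subseteq\Theta$, and \rl{While} applies.

\emph{Conclusion.} Suppose that $\sem P:\psi\lto_m\phi$ in this model. The map
$\Psi=\overline{\{\phi@\varepsilon\}}$ is $\varepsilon$-safe on $\phi$. By
\eqref{eq:toptop}, $\psi@m\in\WP(P,\Psi)$. Hence
$\tr{\psi@m}P{\phi@\varepsilon}$ is derivable. \qed
\end{proof}

\subsection{Separating Examples}

We finish by showing that the distinctions made above are needed. The loop
language suffices for this.

\begin{proposition}\label{pp:decided}
\begin{enumerate}
\item Suppose that the theory refutes equations between distinct literals, and let
  $\mctx=(b:\kw{bool},x:\kw{nat})$. The budget logic is complete if and only if the
  theory is decided.
\item For the empty theory and the programs \eqref{eq:async}, the judgment
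  $\gtr1\top{P_1;P_2}\top$ is valid in all models. Yet in some monadic model, no
  triple $\tr{\top@m}{P_1}\Theta$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Sufficiency is Theorem~\ref{th:budget}. The program $\Loop x{\kw{skip}}$
denotes the identity, so it is valid from $\top$ to $\top$ at grade $\varepsilon$.
In any derivable triple about it, every clause of the precondition entails
$\bigvee_kx=k$. Indeed, the loop rule has this property, and unions and closure
preserve it. Completeness thus forces $\top\vdash\bigvee_kx=k$. For booleans use
$\Ite b{\kw{skip}}{\kw{skip}}$.

(2) By $(\eta)$ for $b$ and $(\beta)$, the tree $(P_1;P_2)\then\ret(\vec v)$
converts to $\kw{tick}(\vec v;\ret(\vec v))$, so the judgment is valid. Now take
sets, with binary relations as predicates, and the writer monad $X\times\NN$ with
$\kw{tick}$ writing $1$. Let $\dot T_m\phi$ relate $(x,i)$ and $(y,j)$ when $\phi$
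relates $x$ and $y$, and $i=j\le m$. The continuation $\id$, with predicate $\top$,
satisfies every $\Theta$. So any such triple would give
$\sem{P_1}:\top\lto_m\top$. This fails for two memories that disagree on $b$. \qed
\end{proof}

Part 2 shows that a better rule for conditionals would not restore completeness,
since the rule for sequencing has no intermediate assertion to use.

\begin{proposition}\label{pp:monadic}
There is a decided theory with a judgment that is valid in all monadic models but
not in all models.
\end{proposition}
\begin{proof}
Let $M$ be trivial. Take just the axioms of decidedness, two propositional atoms
$A$ and $B$, and a command $c$ specified by $(A,\varepsilon,\top)$ and
$(B,\varepsilon,\top)$. By \rl{Join}, $\gtr\varepsilon{A\vee B}{\Do c}\top$ is
valid in all monadic models.

For a countermodel, let $\VV$ be sets and functions, and $\CC$ sets and partial
functions. Let predicates be pairs of subsets, with componentwise logical
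structure. Let $f:(\psi_1,\psi_2)\lto_\varepsilon(\phi_1,\phi_2)$ mean that $f$ is
defined on $\psi_1\cap\psi_2$ and maps it into $\phi_1\cap\phi_2$. Intersection
commutes with inverse images, products and disjoint unions, so \rl{E1}--\rl{E5}
hold. Interpret $A$ as $(\top,\bot)$, $B$ as $(\bot,\top)$, and $c$ as the nowhere
defined function. Both specifications hold vacuously, and the judgment fails. \qed
\end{proof}

\section{Related Work}

The language, the models and the soundness theorem that we extend are due to
Gaboardi et al.~\cite{ghl}. Lemma~\ref{lem:case}(2) abstracts their treatment of
conditionals and loops. Kura et al.~\cite{kura} model value-dependent grades by
indexed graded monads. They cover higher-order programs, which we do not. Casey et
al.~\cite{casey} prove grade soundness in the presence of recursion, using effect
trees whose leaves carry their remaining grades. They observe that a single grade
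for all leaves loses information, which is also the reason for our budgets. Bonchi
et al.~\cite{bonchi} derive the rules of several ungraded program logics from
distributive monoidal categories.

Keeping a budget in the assertion is an established idea. It appears as potentials
in the work of Carbonneaux et al.~\cite{carbonneaux} and as error credits in that
of Aguirre et al.~\cite{eris}. Li et al.~\cite{li} treat cost credits by monad
liftings. Our contribution here is to identify the entailment between budget
assertions that matches GHL structures, for an arbitrary preordered monoid.

Arthan et al.~\cite{arthan} prove an abstract completeness theorem in the sense of
Cook~\cite{cook} for traced monoidal categories. It concerns one fixed verification
functor, whose functoriality provides intermediate assertions.
Proposition~\ref{pp:decided} shows that these can be absent in a GHL structure. Our
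notion of completeness is closer to that of Kozen and Tiuryn~\cite{kozen}, who
consider all relational interpretations of atomic programs subject to Hoare
hypotheses, without grades or first-order assertions. The induction in
Theorem~\ref{th:budget} follows Cook's method, and \eqref{eq:prim} is a graded form
of an angelic choice of specification statements~\cite{back}. Program rewriting is
used by Banerjee et al.~\cite{banerjee} to obtain alignment completeness for
relational Hoare logic.

The topos $\cS^+$ is a standard forcing model for geometric logic; see Bezem et
al.~\cite{bezem} for sites of this kind. Covers by case distinctions are used for
sum types by Fiore and Simpson~\cite{fiore} and by Altenkirch et
al.~\cite{altenkirch}. The monadic half of Lemma~\ref{lem:cont} is Katsumata's
construction~\cite{katsumata}.

\section{Conclusion}

We have axiomatised validity in GHL structures for while programs and arbitrary
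parameters, together with its monadic and continuous variants. For decided
theories, Hoare rules over budget assertions capture validity in all models. The
passage from graded monads to graded Freyd categories is visible in the logic,
where it removes the unrestricted rule for disjunctive preconditions.

\paragraph{Future work}
Our compositional logic of partial correctness is complete for inductive models.
For the smaller class of continuous models we have proved only its soundness, and
completeness uses the tree logic. A compositional axiomatisation of that class
remains to be found. It would also be useful to identify fragments in which
derivations can be taken to be finite.

\end{document}
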